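\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}

\begin{document}

\title[Convolution and heat inequalities]{A short proof that convolution preserves heat inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{44A35, 35K05, 26D15}


\begin{abstract}
We give a short proof of the theorem of Bennett and Bez that the operation $u^{1/p}=u_1^{1/p_1}*u_2^{1/p_2}$ preserves supersolutions of suitably matched heat equations when $p_1,p_2\geq1$, and subsolutions when $p_1,p_2\leq1$. A heat inequality for $f^p$ is a linear relation between $\partial_tf$, $\Delta f$ and $f\Delta\log f$. The first two quantities obey exact rules under convolution, and the third is handled by one change of variables and the Cauchy--Schwarz inequality. The argument also covers iterated convolutions and the version of the theorem involving the Li--Yau estimate.
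\end{abstract}

\maketitle

\section{Introduction}

The positive solutions on $(0,\infty)\times\R^d$ of the heat inequality
\begin{equation}\label{e:heat}
\partial_tu\geq\frac{\sigma}{4\pi}\Delta u
\end{equation}
form a class which is stable under several nonlinear operations, the most familiar being the geometric mean $u_1^{\theta}u_2^{1-\theta}$ with $0\leq\theta\leq1$. The mass of a solution of \eqref{e:heat} with enough decay cannot decrease, so each such operation produces a monotone quantity. Comparing small and large times then produces an integral inequality, which for the geometric mean is H\"older's. A directional version of this example underlies the heat-flow proofs of the geometric Brascamp--Lieb inequality by Carlen, Lieb and Loss \cite{CLL} and by Bennett, Carbery, Christ and Tao \cite{BCCT}.

Bennett and Bez \cite{BB} discovered a nonlocal operation of this kind, built from convolution. The aim of this note is to prove their theorem with almost no calculation.

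\subsection{Main Results}

Fix $d\geq1$. Let $0<p_1,p_2,p<\infty$ and $0\leq\sigma_1,\sigma_2,\sigma<\infty$ be related by
\begin{gather}
\frac1{p_1}+\frac1{p_2}=1+\frac1p,\label{e:scaling}\\
\frac1{p_1}\Big(1-\frac1{p_1}\Big)\sigma_2=\frac1{p_2}\Big(1-\frac1{p_2}\Big)\sigma_1,\label{e:match}\\
p\sigma=p_1\sigma_1+p_2\sigma_2.\label{e:sigma}
\end{gather}
Call a function $f:(0,\infty)\times\R^d\to(0,\infty)$, of class $C^1$ in time and $C^2$ in space, \emph{admissible} if
\[
f,\qquad \partial_tf,\qquad \nabla f,\qquad |\nabla f|^2/f,\qquad \Delta f
\]
are rapidly decreasing in space, locally uniformly in time. For $f=u^{1/p}$ we have $u^{1/p}|\nabla\log u|^2=p^2|\nabla f|^2/f$, so this is the regularity condition of \cite{BB}. Convolutions are taken in the space variable. The following is Theorem 1 of \cite{BB}.\footnote{References to \cite{BB} follow the numbering of the arXiv version. The denominator $r$ in the definition of $\sigma$ there is a misprint for $p$, as the proof there shows.}

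\begin{theorem}[Bennett--Bez]\label{t:main}
Suppose that $u_1^{1/p_1}$ and $u_2^{1/p_2}$ are admissible, and define $u$ by
\[
u^{1/p}=u_1^{1/p_1}*u_2^{1/p_2}.
\]
Then $u^{1/p}$ is admissible, and the following hold.
\begin{enumerate}
\item If $p_j\geq1$ and $\partial_tu_j\geq\frac{\sigma_j}{4\pi}\Delta u_j$ for each $j$, then $\partial_tu\geq\frac{\sigma}{4\pi}\Delta u$.
\item If $p_j\leq1$ and $\partial_tu_j\leq\frac{\sigma_j}{4\pi}\Delta u_j$ for each $j$, then $\partial_tu\leq\frac{\sigma}{4\pi}\Delta u$.
\end{enumerate}
\end{theorem}

It is deduced in \cite{BB} that $Q(t)=\|u_1(t,\cdot)^{1/p_1}*u_2(t,\cdot)^{1/p_2}\|_p$ is monotone when the $u_j$ evolve by heat flow. This gives the sharp Young inequality of Beckner \cite{Beckner} and Brascamp and Lieb \cite{BL}, together with its sharp reverse form \cite{BL}. Barthe \cite{Barthe} proved both of these inequalities by mass transport.

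The proof of Theorem \ref{t:main} in \cite{BB} expands $4\pi\partial_tu-\sigma\Delta u$ using a weighted combination of three formulae for the Laplacian of a convolution. This leaves four terms. A lemma represents certain four-term expressions as double integrals of squares, and two identities between the parameters, involving square roots, show that the lemma applies. Toscani \cite{T1,T2} later proved the monotonicity of $Q$ by the method of Stam \cite{Stam} and Blachman \cite{Blachman}, working with exact solutions and integrating in space. In \cite{T2} he also distributes second derivatives over the factors with chosen weights, so as to complete a square, and he then applies an inequality of Blachman's type.

The proof below has no square to complete and no coefficients to match. It is organised around the operator
\begin{equation}\label{e:N}
N(f):=f\Delta\log f=\Delta f-\frac{|\nabla f|^2}{f}.
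\end{equation}
For $u=f^p$, the inequality \eqref{e:heat} reads
\[
4\pi\partial_tf\geq p\sigma\,\Delta f-(p-1)\sigma\,N(f).
\]
The two terms on the right can now be treated separately. The first is linear and accounts for \eqref{e:sigma}. The second contains a logarithm, so it creates no cross term when applied to the product inside a convolution integral.

The ingredients all have precedents. This form of the chain rule is used in \cite[Section 3.4]{BB2} to study powers of a single supersolution. The inequality that we need for $N$, Lemma \ref{l:N} below, is a pointwise form of the Blachman--Stam inequality. After expansion it is the positivity supplied by \cite[Lemma 8]{BB}, and it is implicit in the treatment of the Li--Yau estimate in \cite[Section 2.3]{BB}. We prove it from scratch, by the classical argument that sums of log-subharmonic functions are log-subharmonic. The accompanying device of sharing a translation between two factors is familiar from work on Fisher information; see Carlen \cite{Carlen} and Zamir \cite{Zamir}. Our contribution is the observation that, when both are written in terms of $N$, Theorem \ref{t:main} follows from this inequality at once.

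\subsection{Iterated convolutions}

The meaning of \eqref{e:scaling}--\eqref{e:sigma} is clearest in terms of the plane vectors
\begin{equation}\label{e:V}
V_j:=\big(p_j\sigma_j,\,1-\tfrac1{p_j}\big),\qquad V:=\big(p\sigma,\,1-\tfrac1p\big).
\end{equation}
Conditions \eqref{e:scaling} and \eqref{e:sigma} say that $V=V_1+V_2$. Condition \eqref{e:match}, multiplied by $p_1p_2$, says that $\det(V_1,V_2)=0$. In this notation \cite[Corollary 4]{BB} takes the following form.

\begin{corollary}\label{c:iterated}
Let $0<p_1,\dots,p_n,p<\infty$ and $0\leq\sigma_1,\dots,\sigma_n,\sigma<\infty$. Suppose that $V=V_1+\dots+V_n$ and that $\det(V_j,V_k)=0$ for all $j,k$. If each $u_j^{1/p_j}$ is admissible, then the conclusions of Theorem \ref{t:main} hold for the function $u$ defined by
\[
u^{1/p}=u_1^{1/p_1}*\cdots*u_n^{1/p_n}.
\]
\end{corollary}

\subsection{Further results}

Bennett and Bez also relax \eqref{e:scaling} for supersolutions which obey the Li--Yau estimate \cite[Theorem 6]{BB}. That estimate is a lower bound for $N$, so it fits into the same argument.

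\begin{theorem}[Bennett--Bez]\label{t:LY}
Let $1\leq p_1,p_2,p<\infty$, $0\leq\rho_1,\rho_2\leq1$ and $0\leq\sigma_1,\sigma_2,\sigma<\infty$ satisfy \eqref{e:sigma} and, in place of \eqref{e:scaling} and \eqref{e:match},
\[
\frac{\rho_1}{p_1}+\frac{\rho_2}{p_2}=1+\frac1p,\qquad
\frac1{p_1}\Big(1-\frac{\rho_1}{p_1}\Big)\sigma_2=\frac1{p_2}\Big(1-\frac{\rho_2}{p_2}\Big)\sigma_1.
\]
Suppose that $u_1^{1/p_1}$ and $u_2^{1/p_2}$ are admissible, and define $u$ by
\[
u^{1/p}=t^\beta\,u_1^{1/p_1}*u_2^{1/p_2},\qquad
\beta:=\frac d2\Big(\frac1{p_1}+\frac1{p_2}-1-\frac1p\Big).
\]
Then $u^{1/p}$ is admissible. If
\[
\partial_tu_j\geq\frac{\sigma_j}{4\pi}\Delta u_j\qquad\text{and}\qquad
\sigma_j\Delta\log u_j\geq-\frac{2\pi d}{t}
\]
for $j=1,2$, then $u$ satisfies both inequalities with $\sigma$ in place of $\sigma_j$.
\end{theorem}

In another direction, \eqref{e:match} can be dropped from Theorem \ref{t:main}(1) at the cost of lowering $p$; see Remark \ref{r:general}.

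\section{Proof of Theorem \ref{t:main}, Corollary \ref{c:iterated} and Theorem \ref{t:LY}}

Throughout this section $f_1$ and $f_2$ are admissible and $f:=f_1*f_2$. By the usual rules for differentiating a convolution, $f$ is $C^1$ in time and $C^2$ in space (put one derivative on each factor), and
\begin{equation}\label{e:rules}
\begin{gathered}
\partial_tf=\partial_tf_1*f_2+f_1*\partial_tf_2,\\
\nabla f=\nabla f_1*f_2,\qquad \Delta f=\Delta f_1*f_2=f_1*\Delta f_2.
\end{gathered}
\end{equation}
The corresponding rule for $N$ is an inequality.

\begin{lemma}\label{l:N}
If $\theta_1+\theta_2=1$, then
\[
N(f)\geq\theta_1^2\,N(f_1)*f_2+\theta_2^2\,f_1*N(f_2).
\]
\end{lemma}

\begin{proof}
Fix $t$ and translate the variable of integration to write
\[
f(x)=\int_{\R^d}F(x,y)\,dy,\qquad F(x,y):=f_1(\theta_1x-y)\,f_2(\theta_2x+y).
\]
Let all derivatives act in $x$. Then $\nabla f=\int\nabla F\,dy$ and $\Delta f=\int\Delta F\,dy$.\footnote{By admissibility, $F$, $\nabla F$ and $\Delta F$ are continuous and rapidly decreasing in $y$, locally uniformly in $x$. The two formulae therefore hold in the sense of distributions by Fubini's theorem, and everywhere by continuity.} The Cauchy--Schwarz inequality gives $|\nabla f|^2\leq f\int|\nabla F|^2/F\,dy$, and so by \eqref{e:N}
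\begin{align*}
N(f)&\geq\int_{\R^d}F\,\Delta\log F\,dy\\
&=\int_{\R^d}F\,\big[\theta_1^2(\Delta\log f_1)(\theta_1x-y)+\theta_2^2(\Delta\log f_2)(\theta_2x+y)\big]\,dy.
\end{align*}
Undoing the translation gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Take $f_j=u_j^{1/p_j}$, so that $u=f^p$. Convolution preserves rapid decrease, locally uniformly in time. Hence $f$ is admissible by \eqref{e:rules} and the case $\theta_1=1$ of Lemma \ref{l:N}, which states that $|\nabla f|^2/f\leq\Delta f-N(f_1)*f_2$.

In both (1) and (2), the vectors $V_1,V_2$ of \eqref{e:V} are linearly dependent, lie in a common closed quadrant and have sum $V$. Thus $V_j=\theta_jV$ for some $\theta_1,\theta_2\geq0$ with $\theta_1+\theta_2=1$. Multiplying the two coordinates gives
\begin{equation}\label{e:theta}
(p_j-1)\sigma_j=\theta_j^2\,(p-1)\sigma.
\end{equation}
Since $\Delta(f^p)=pf^{p-1}\big(\Delta f+(p-1)|\nabla f|^2/f\big)$, we have
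\begin{equation}\label{e:chain}
\frac{4\pi\partial_tu-\sigma\Delta u}{pf^{p-1}}=4\pi\partial_tf-p\sigma\,\Delta f+(p-1)\sigma\,N(f),
\end{equation}
and likewise with $u_j,f_j,p_j,\sigma_j$ in place of $u,f,p,\sigma$.

In case (1), the hypothesis on $u_j$ is therefore
\[
4\pi\partial_tf_j\geq p_j\sigma_j\,\Delta f_j-(p-1)\sigma\,\theta_j^2N(f_j),
\]
and $p\geq1$ by \eqref{e:scaling}. Convolve each of these two inequalities with the other factor and add. By \eqref{e:rules} and \eqref{e:sigma}, and then Lemma \ref{l:N},
\begin{equation}\label{e:main}
\begin{aligned}
4\pi\partial_tf&\geq p\sigma\,\Delta f-(p-1)\sigma\big[\theta_1^2\,N(f_1)*f_2+\theta_2^2\,f_1*N(f_2)\big]\\
&\geq p\sigma\,\Delta f-(p-1)\sigma\,N(f).
\end{aligned}
\end{equation}
By \eqref{e:chain}, this proves (1). In case (2) both inequalities in \eqref{e:main} are reversed, the first by hypothesis and the second because $p\leq1$. \qed

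\begin{remark}\label{r:general}
The inequalities \eqref{e:main} use only \eqref{e:sigma}, \eqref{e:theta} and $p\geq1$. Let $p_1,p_2>1$ satisfy $\frac1{p_1}+\frac1{p_2}>1$, and let $\sigma_1,\sigma_2>0$ be arbitrary. Put $c_j=\sqrt{(p_j-1)\sigma_j}$, define $p$ by
\[
1-\frac1p=\frac{(c_1+c_2)^2}{p_1\sigma_1+p_2\sigma_2},
\]
and define $\sigma$ by \eqref{e:sigma}. By the Cauchy--Schwarz inequality the right-hand side is at most $2-\frac1{p_1}-\frac1{p_2}<1$, so $1<p<\infty$. Now \eqref{e:theta} holds with $\theta_j=c_j/(c_1+c_2)$, and hence so does Theorem \ref{t:main}(1). Condition \eqref{e:match} is the case of equality in this use of Cauchy--Schwarz, so it selects the ratio $\sigma_1/\sigma_2$ for which $p$ is largest. Compare the choice of diffusion coefficients in \cite[Section 3]{T1}.
\end{remark}

\subsection{Proof of Corollary \ref{c:iterated}}

We have seen that convolution preserves admissibility. In both (1) and (2), the vectors $V_j$ lie on one ray from the origin. The second coordinate of $V_1+V_2$ lies between $0$ and $1-\frac1p$. Hence $V_1+V_2=(q\tau,1-\frac1q)$ for some $q$ between $1$ and $p$ and some $\tau\geq0$. By Theorem \ref{t:main} we may replace the pair $u_1,u_2$ by the single function $(u_1^{1/p_1}*u_2^{1/p_2})^q$, with exponent $q$ and diffusion coefficient $\tau$. Its vector $V_1+V_2$ lies on the same ray, and induction on $n$ finishes the proof. \qed

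\subsection{Proof of Theorem \ref{t:LY}}

Again take $f_j=u_j^{1/p_j}$. Since $f$ is admissible, so is $u^{1/p}=t^\beta f$. The vectors $(p_j\sigma_j,1-\rho_j/p_j)$ are linearly dependent, lie in the closed first quadrant and have sum $V$. They therefore equal $\theta_jV$, where $\theta_j\geq0$ and $\theta_1+\theta_2=1$. In particular,
\[
p_j\sigma_j=\theta_j\,p\sigma,\qquad (p_j-\rho_j)\sigma_j=\theta_j^2\,(p-1)\sigma.
\]
Put $K=2\pi d/t$. The second hypothesis on $u_j$ says that $p_j\sigma_jN(f_j)\geq-Kf_j$, so Lemma \ref{l:N} gives
\[
p\sigma N(f)\geq\theta_1\,p_1\sigma_1\,N(f_1)*f_2+\theta_2\,p_2\sigma_2\,f_1*N(f_2)\geq-Kf.
\]
This is the inequality $\sigma\Delta\log u\geq-K$.

Next, write $p_j-1=(p_j-\rho_j)-(1-\rho_j)$ in the version of \eqref{e:chain} for $u_j$. The two hypotheses on $u_j$ then give
\[
4\pi\partial_tf_j\geq p_j\sigma_j\,\Delta f_j-(p-1)\sigma\,\theta_j^2N(f_j)-\frac{1-\rho_j}{p_j}Kf_j.
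\]
Since $K\sum_j(1-\rho_j)/p_j=4\pi\beta/t$, convolving and adding as in \eqref{e:main} yields
\[
4\pi\Big(\partial_tf+\frac\beta tf\Big)\geq p\sigma\,\Delta f-(p-1)\sigma\,N(f).
\]
Multiply by $t^\beta$ and apply \eqref{e:chain} with $t^\beta f$ in place of $f$ to obtain $\partial_tu\geq\frac\sigma{4\pi}\Delta u$. \qed

\end{document}
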